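\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Weighted slopes of Euclidean lattices and tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
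For an $\OK$-lattice $L$, let $\mu_c(L)$ be the infimum of $(\rk N)^c\mu(N)$ over its sublattices $N$, extensions of $K$ being allowed. This is the minimal slope for $c=0$ and the absolute minimum for $c\geq 1/2$. We prove that
$$\mu_c(L\otimes M)=\mu_c(L)\mu_c(M)$$
for all $L$ and $M$ whenever $0\leq c\leq 1/(2\log_2(2\rk L))$ and $\rk L\geq2$. The case $c=0$ is Bost's conjecture, recently proved by Chen and Yuan. The range is optimal in rank $2$, and we show that no $c>0$ works in all ranks.
\end{abstract}

\section*{Introduction}

The slopes of a Euclidean lattice were defined by U. Stuhler \cite{St}, and D. Grayson \cite{Gr} extended them to lattices over the ring of integers $\OK$ of a number field. We normalize the slope as $\mu(L)=(\vol L)^{1/([K:\Q]\rk L)}$, so that it is unchanged by extension of scalars. Letting $N$ run through the nonzero sublattices of $L$ over all finite extensions of $K$, one obtains two classical invariants:
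\begin{itemize}
\item the \emph{minimal slope} $\mu_{\min}(L)=\inf\mu(N)$, which is already attained over $K$;
\item the \emph{absolute minimum} $\Lambda(L)=\inf_{\rk N=1}\mu(N)$. For a Euclidean lattice, it is a lower bound for the length $\lambda(L)$ of a shortest nonzero vector.
\end{itemize}

J.-B. Bost conjectured in 1997 that
\begin{equation}\label{bost}
\mu_{\min}(L\otimes M)=\mu_{\min}(L)\mu_{\min}(M).
\end{equation}
Bost and H. Chen \cite{BC} proved this when $\rk L\cdot\rk M\leq9$. R. Coulangeon and G. Nebe \cite{CN} proved it over totally real and CM fields, when both automorphism groups act without multiplicity and one factor has at most two irreducible components. G. R\'emond \cite{Re} showed that a multiplicity-free action on one factor is enough. The general case has just been settled by Chen and Y. Yuan \cite{CY}; see also \cite[Appendix A.2]{Gap} for Euclidean lattices.

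Minima behave differently. The first minimum $\lambda$ is multiplicative in small ranks (Kitaoka \cite[Chapter 7]{Kit}) but not in large ones (Steinberg, see \cite{MH}). The absolute minimum is not multiplicative either \cite{An}, and \'E. Gaudron and R\'emond \cite{GR} found counterexamples of rank $2$. \medskip

Equality \eqref{bost} gives the same lower bound for all sublattices of $L\otimes M$, whatever their rank. To take the rank into account we consider, for $c\geq0$, the \emph{weighted minimal slope}
\[ \mu_c(L)=\inf_N\ (\rk N)^c\,\mu(N). \]
Then $\mu_0=\mu_{\min}$, and $\mu_c=\Lambda$ for $c\geq1/2$ by the absolute Siegel lemma. One may therefore ask how far multiplicativity extends beyond $c=0$. For $n\geq2$ put
\[ c_n=\frac12\left(1+\frac{\log n}{(n-1)\log\frac n{n-1}}\right)^{-1},\qquad\text{so that}\qquad \frac1{2\log_2(2n)}\leq c_n\leq c_2=\frac14. \]

\begin{theo}
Let $L$ and $M$ be lattices over any number field, with $n=\rk L\geq2$.
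\begin{enumerate}
\item If $0\leq c\leq c_n$, then $\mu_c(L\otimes M)=\mu_c(L)\mu_c(M)$.
\item If $0\leq c\leq1/4$, then $\mu_c(L\otimes M)\geq\min\bigl(\mu_c(L),e^{1/2-2c}\mu_{\min}(L)\bigr)\,\mu_c(M)$.
\end{enumerate}
Conversely, if $c>\min\bigl(1/4,\kappa(\log n)^{-1/7}\bigr)$, where $\kappa$ is an absolute constant, the equality in \textup{(1)} fails for some lattices of rank at most $n$.
\end{theo}

For $c=0$ this contains the theorems of \cite{CN} and \cite{Re}, and that of \cite{CY} over number fields; we use none of them. For $c>0$ it shows that sublattices of small rank in a product of many factors gain something from each factor. For example (Corollary \ref{cor}),
\[ \Lambda(L_1\otimes\dots\otimes L_N)\geq\prod_{i=1}^N\min\bigl(\Lambda(L_i),\tfrac98\mu_{\min}(L_i)\bigr). \]
By comparison, \eqref{bost} gives $\prod\mu_{\min}(L_i)$, and \cite[Th\'eor\`eme 1.3]{GR} allows only one of its factors to be replaced by $\Lambda(L_i)$.

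The most desirable statement would be multiplicativity for a fixed $c>0$ in all ranks. The last assertion of the theorem shows that this is false, and that (1) is optimal for $n=2$. We do not determine the exact range for $n\geq3$. \medskip

Several ingredients are borrowed. Geometric semistability of subspaces of a tensor product was used in \cite{BC}, and integral representations of symmetric groups of rectangular shape are the central tool of \cite{CY}. Lemma \ref{chain} imitates the tensorization of logarithmic Sobolev inequalities. The eigenvalue count in Lemma \ref{limit} is that of L\"uck's approximation theorem \cite{Lu}. The counterexample in large rank was suggested by twisted products of quantum codes \cite{HHO,PK}.

Section \ref{prel} collects known facts on heights, and Section \ref{pairs} studies subspaces of tensor products along filtrations. Assertions (1) and (2) are proved in Section \ref{main}. The counterexamples are given in Section \ref{counter}.

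\section*{Notation}

A \emph{lattice} is an $\OK$-lattice for some $K\subset\Qb$, identified with its extensions of scalars. A \emph{subspace} of $L$ is a subspace of $L\otimes\Qb$, viewed as a primitive sublattice over a large enough $K$. Quotients carry the quotient metrics, and $N^\perp\subset L^\vee$ is the annihilator of $N$. We write $\av_\sigma$ for the mean over the embeddings $\sigma:K\to\C$. The ranks of $U,V,W,X,Y$ are denoted by $u,v,w,x,y$.

\section{Preliminaries on lattices and heights}\label{prel}

We use the additive notation
\[ h(L)=\frac{\log\vol L}{[K:\Q]},\qquad s(L)=\frac{h(L)}{\rk L},\qquad s_{\min}=\log\mu_{\min},\qquad s_c=\log\mu_c, \]
and denote by $s_{\max}(L)$ the largest value of $s$ on a nonzero quotient of $L$. A lattice is \emph{semistable} if $s_{\min}=s$. Every lattice has a canonical filtration, whose successive quotients are semistable with slopes increasing from $s_{\min}$ to $s_{\max}$. The following facts are standard \cite{Gr,Bo,BC}.

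\begin{lemma}\label{elem}
Let $L$ and $M$ be lattices and $N$ a subspace of $L$.
\begin{enumerate}
\item One has $h(L)=h(N)+h(L/N)$, $h(N^\perp)=h(N)-h(L)$, $s(L\otimes M)=s(L)+s(M)$ and $s_{\max}(L^\vee)=-s_{\min}(L)$.
\item If $f:L\to M$ is $\OK$-linear and injective, the subspace spanned by its image has height at most $h(L)+\av_\sigma\log|\det f_\sigma|$, where $|\det f_\sigma|$ is the product of the singular values.
\item Given a flag in $L$, the height $h(N)$ is at least the sum of the heights of the subspaces that $N$ induces in the successive quotients.
\item If $L\otimes\Qb$ is spanned by vectors of $L$ of length at most $e^t$ at every $\sigma$, then $s_{\max}(L)\leq t$.
\end{enumerate}
\end{lemma}

We also need four deeper results.

\begin{theorem}\label{known}
Let $L$ and $M$ be nonzero lattices.
\begin{enumerate}
\item \cite[Theorem A]{BC} One has $s_{\min}(L\otimes M)\geq s_{\min}(L)+s_{\min}(M)-\frac12\log\rk L$.
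\item \cite[Proposition A.3]{Bo}, \cite[Proposition 5.1]{GR} If the automorphism group of $L$ is absolutely irreducible, then $s_{\min}(L\otimes M)=s(L)+s_{\min}(M)$.
\item \cite{Zh}, \cite[Th\'eor\`eme 1.1]{GR} One has $\Lambda(L)\leq\sqrt{\rk L}\,\mu(L)$.
\item \cite[Corollary 4.8 and Theorem 5.2]{Zh} Let $\mathcal L$ be an ample line bundle on a smooth projective $\OK$-scheme, with smooth metrics of positive curvature. Suppose that every $\Qb$-point has normalized height at least $t$, and let $\delta>0$. For large $k$, the space $H^0(\mathcal L^k)\otimes\Q$ is spanned by integral sections of supremum norm at most $e^{-k(t-\delta)}$.
\end{enumerate}
\end{theorem}

\section{Subspaces of a tensor product in the presence of a filtration}\label{pairs}

Throughout this section, $E$ is a fixed lattice of rank $n\geq2$.

\subsection{The filtration of tensor powers by partitions}

Let $1\leq a\leq n$ be an integer and $t_a$ the infimum of $s(A)$ over the subspaces $A\subset E$ of dimension $a$. If $U$ is a representation of $\mathfrak S_N$ and $\lambda$ a partition of $N$, let $U_\lambda$ be the corresponding isotypic component. Put $\omega_\lambda=a^{-N}\dim\bigl((\C^a)^{\otimes N}\bigr)_\lambda$.

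\begin{proposition}\label{weyl}
There are real numbers $b_\lambda$, indexed by the partitions with at most $n$ parts and depending only on $E$, with the following properties.
\begin{enumerate}
\item If $X$ is semistable with $h(X)=0$, every $\mathfrak S_N$-stable subspace $U$ of $E^{\otimes N}\otimes X$ satisfies $h(U)\geq\sum_\lambda b_\lambda\dim U_\lambda$.
\item One has $\sum_{|\lambda|=N}\omega_\lambda b_\lambda\geq Nt_a-o(N)$ as $N\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\lambda'$ be the conjugate partition, and let $\Delta_\lambda E$ be the irreducible subspace of highest weight $\lambda$ of the lattice $\bigwedge^{\lambda'_1}E\otimes\bigwedge^{\lambda'_2}E\otimes\cdots$. Its rank is at most $(N+1)^{n^2}$.

The module $E^{\otimes N}$ has a functorial flag of primitive $\mathfrak S_N$-stable submodules with successive quotients $\Delta_\lambda E\otimes_\Z M_\lambda$, one for each $\lambda$. Here $M_\lambda$ is a $\Z$-form of the irreducible representation of type $\lambda$, independent of $E$. This is the dual of the multilinear part of the Cauchy filtration of $S^N(E^\vee\otimes\Z^N)$, see \cite[Theorem III.1.4]{ABW}.

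At each $\sigma$, such a quotient is isometric to the isotypic component of $E_\sigma^{\otimes N}$, which is irreducible under $\mathrm U(E_\sigma)\times\mathfrak S_N$. Its metric is therefore the product of that of $\Delta_\lambda E$ and of an invariant metric on $M_\lambda$. By functoriality for isometric embeddings, the latter depends neither on $E$ nor on $\sigma$. Lemma \ref{elem}(3) and Theorem \ref{known}(1),(2) now give (1) with
\[ b_\lambda=s(M_\lambda)+s_{\min}(\Delta_\lambda E)-\tfrac12\log\rk\Delta_\lambda E. \]
The same flag for the lattice $\Z^a$ gives $\sum\omega_\lambda\bigl(s(M_\lambda)+s(\Delta_\lambda\Z^a)\bigr)=0$. Hence
\begin{equation}\label{bl}
\sum\omega_\lambda b_\lambda=\sum\omega_\lambda\bigl(s_{\min}(\Delta_\lambda E)-s(\Delta_\lambda\Z^a)\bigr)-O(\log N).
\end{equation}

For $\lambda$ with at most $a$ parts, write $\lambda=(k^a)+\tau$ with $k=\lambda_a$, and put $j=|\tau|=N-ak$. The lattice $\Delta_\lambda\Z^a\simeq\Delta_\tau\Z^a$ is spanned over $\Q$ by the images of the orbit sums of basis tensors of $(\Z^a)^{\otimes j}$ under the row group of $\tau$. These have length at most $a^j$, so $s(\Delta_\lambda\Z^a)\leq j\log a$. Also, $\Delta_\lambda E$ lies in the tensor product of $\Delta=\Delta_{(k^a)}E$ with at most $j$ exterior powers of $E$. Thus $s_{\min}(\Delta_\lambda E)\geq s_{\min}(\Delta)-O(j)$ by Theorem \ref{known}(1).

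Let $\mathcal L$ be the Pl\"ucker bundle on the Grassmannian of $a$-dimensional subspaces of $E$. The point $A$ has height $h(A)\geq at_a$. Sections of $\mathcal L^k$ over $K$ are linear forms on $\Delta\otimes K$. For large $k$, integral sections extend to integral forms of degree $k$ on $\bigwedge^aE$, and so belong to $\Delta^\vee$. By Schur orthogonality, their length in $\Delta^\vee$ is at most $\sqrt{\rk\Delta}$ times their supremum norm. Theorem \ref{known}(4) and Lemma \ref{elem}(1),(4) yield $s_{\min}(\Delta)\geq kat_a-o(k)$.

The right-hand side of \eqref{bl} is thus at least $Nt_a-o(N)-O(\sum\omega_\lambda j)$. Finally $\omega_\lambda\leq(N+1)^{a^2}a^{-N}N!/\prod\lambda_i!$, which is exponentially small when $j\geq\delta N$ with $\delta>0$ fixed (compare \cite{KW}). So $\sum\omega_\lambda j=o(N)$.
\end{proof}

\subsection{Pairs and weighted slopes}

Fix $0\leq c\leq1/4$.

\begin{defn}
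A \emph{pair} $(V,X)$ consists of a nonzero lattice $X$ and a subspace $V\subset E\otimes X$. Its \emph{density} is $d=v/x$, and we set
\[ \Phi(V,X)=h(V)-d\,h(X)+c\,v\log d, \]
with $\Phi=0$ if $V=0$. The \emph{defect} of a subspace $X'\subset X$ is
\[ D(X')=dx'-\dim\bigl(V\cap(E\otimes X')\bigr). \]
The pair is \emph{uniform} if all defects are nonnegative. It is \emph{balanced} if, at every $\sigma$, the partial trace over $E$ of the orthogonal projector $P$ onto $V$ is $d\cdot\mathrm{Id}_X$.
\end{defn}

If the pair is balanced and $\Pi$ is the orthogonal projector onto $E\otimes X'$, then $\Tr(P\Pi)=dx'$. In particular, balanced pairs are uniform.

A flag $0=X_0\subsetneq\dots\subsetneq X_q=X$ defines \emph{graded pairs} $(W_i,Y_i)$, of densities $d_i$: here $Y_i=X_i/X_{i-1}$ and $W_i$ is the image of $V\cap(E\otimes X_i)$. By definition,
\begin{equation}\label{split}
\Phi(V,X)=\sum\Phi(W_i,Y_i)+g+S-cH,
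\end{equation}
where
\[ g=h(V)-\sum h(W_i)\geq0,\qquad S=\sum(d_i-d)h(Y_i),\qquad H=\sum w_i\log\frac{d_i}d. \]
Summation by parts gives, with $d_{q+1}=0$,
\begin{align}
\sum d_ih(Y_i)&=\sum(d_i-d_{i+1})h(X_i),\label{abel1}\\
S&=\sum_{i<q}D(X_i)\bigl(s(Y_{i+1})-s(Y_i)\bigr).\label{abel2}
\end{align}

Every pair has a \emph{density flag}, that is, a flag with uniform graded pairs and $d_1>\dots>d_q$. To get one, take $X_1$ of largest dimension among the subspaces that maximize $d_1$, and continue in $X/X_1$. If $X$ is semistable, \eqref{abel1} shows that $S\geq0$ for a density flag. Given a flag with semistable quotients, we call \emph{refinement} the flag obtained by inserting a density flag in each graded pair. The graded pairs of the refinement are uniform, and passing to it does not decrease $S$.

Let $\nu_x$ be the infimum of $\Phi(V,X)/v$ over the uniform pairs with $V\neq0$ and $\rk X\leq x$, and let $\nu=\inf_x\nu_x$. Clearly $\nu_1=s_c(E)$. For any flag with uniform graded pairs we have
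\begin{equation}\label{low}
h(V)\geq\sum d_ih(Y_i)+\sum w_i(\nu_x-c\log d_i).
\end{equation}

\begin{lemma}\label{chain}
The number $\nu$ is finite, and $s_c(E\otimes M)\geq\nu+s_c(M)$ for every lattice $M\neq0$.
\end{lemma}

\begin{proof}
Let $(V,X)$ be uniform with $V\neq0$. Since $V\subset E\otimes X'$ for some $X'$ of dimension at most $nv$, we have $d\geq1/n$. For the canonical filtration of $X$, \eqref{abel2} gives $S\geq0$. Applying Theorem \ref{known}(1) to each $E\otimes Y_i$, we get $h(V)-dh(X)\geq v(s_{\min}(E)-\frac12\log n)$. So $\nu$ is finite.

Now let $0\neq V\subset E\otimes M$, and take a density flag of $(V,M)$. By \eqref{low}, \eqref{abel1} and the inequality $h(X_i)\geq x_i(s_c(M)-c\log x_i)$,
\[ h(V)\geq v\bigl(\nu+s_c(M)\bigr)-cJ,\qquad J=\sum w_i\log d_i+\sum(d_i-d_{i+1})x_i\log x_i. \]
The union $\Sigma$ of the rectangles $[x_{i-1},x_i]\times[0,d_i]$ has area $v$. For a point of $\Sigma$, let $\alpha$ and $\beta$ be the lengths of the vertical and horizontal sections through it. Then $J=\int_\Sigma\log(\alpha\beta)$ and $\int_\Sigma\alpha\beta\leq v^2$. Jensen's inequality gives $J\leq v\log v$, as required.
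\end{proof}

We thus want to prove that $\nu=\nu_1$. The next lemma shows that the term $g$ in \eqref{split} can compensate for the other two. Put $\varphi(\rho)=\log(1/\rho)/(1-\rho)$, a decreasing function on $(0,1)$.

\begin{lemma}\label{gain}
Let $(V,X)$ be balanced with $1\leq d<n$. Take any flag in $X$, and put
\[ T=\sum_{d_i<d}y_i(d-d_i)=\sum_{d_i>d}y_i(d_i-d). \]
Then $T\leq2g$, $H\leq2g$ and $c_n\bigl(\varphi(d/n)T+H\bigr)\leq g$.
\end{lemma}

\begin{proof}
Let $F_i=V\cap(E\otimes X_i)$. At a given $\sigma$, identify $F_i/F_{i-1}$ and $Y_i$ with orthogonal complements. The map $F_i/F_{i-1}\to W_i$ becomes a restriction of the orthogonal projector $\Pi_i$ onto $E\otimes Y_i$. The squares of its $w_i$ singular values are at most $1$, and their sum is at most $\Tr(P\Pi_i)=dy_i$. Their product is therefore at most $\min(1,d/d_i)^{w_i}$, and Lemma \ref{elem}(2) gives
\[ 2g\geq G_+:=\sum_{d_i>d}w_i\log\frac{d_i}d. \]
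Since $G_+\geq\max(T,H)$, the first two inequalities follow.

The pair $(V^\perp,X^\vee)$, relative to $E^\vee$, is balanced of density $n-d$. For the dual flag it has graded pairs $(W_i^\perp,Y_i^\vee)$, and the same $g$ by Lemma \ref{elem}(1). Hence also
\[ 2g\geq G_-:=\sum_{d_i<d}y_i(n-d_i)\log\frac{n-d_i}{n-d}. \]
Put $\rho=d/n$ and $\gamma=c_n\varphi(\rho)$. It suffices to show that $\gamma T+c_nH\leq c_nG_++(\frac12-c_n)G_-$. This follows term by term if the function
\[ F(t)=(\tfrac12-c_n)(1-t)\log\frac{1-t}{1-\rho}-c_nt\log\frac t\rho-\gamma(\rho-t) \]
is nonnegative on $[0,\rho]$.

The definition of $c_n$ reads $c_n\varphi(1/n)=(\frac12-c_n)\varphi(1-1/n)$. As $\rho\geq1/n$, we get $\gamma\leq(\frac12-c_n)\varphi(1-\rho)$, which says that $F(0)\geq0$. Next, $\varphi(1/n)\leq1+\log n\leq1/(2c_n)$, so $F'(\rho)=\gamma-\frac12\leq0$, while $F(\rho)=0$. Finally, $F''(t)$ has the sign of $t-2c_n$. Thus $F\geq0$ by convexity on $[2c_n,\rho]$, if this interval is nonempty, and then by concavity on $[0,\min(2c_n,\rho)]$.
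\end{proof}

\section{Main result}\label{main}

\begin{theorem}\label{mt}
Let $E$ and $M$ be nonzero lattices, with $n=\rk E\geq2$.
\begin{enumerate}
\item If $0\leq c\leq c_n$, then $s_c(E\otimes M)=s_c(E)+s_c(M)$.
\item If $0\leq c\leq\frac14$, then $s_c(E\otimes M)\geq\min\bigl(s_c(E),s_{\min}(E)+\frac12-2c\bigr)+s_c(M)$.
\end{enumerate}
\end{theorem}

The inequality $\leq$ in (1) is clear, and $s_c$ is continuous in $c$. By Lemma \ref{chain}, it is enough to prove that $\nu=\nu_1$ in each of the two cases
\[ \text{(I)}\quad c<c_n,\qquad\qquad\text{(II)}\quad c\leq\tfrac14\ \text{ and }\ \nu<s_{\min}(E)+\tfrac12-2c. \]
We treat them together. The argument in case (II) uses the conclusion of case (I) for $c=0$, namely that $h(V)-dh(X)\geq v\,s_{\min}(E)$ for all uniform pairs.

Assume from now on that (I) or (II) holds and that $\nu<\nu_1$. Given a pair $(V,X)$, let $V_i\subset E^{\otimes N}\otimes X$ be the copy of $E^{\otimes(N-1)}\otimes V$ in which $V$ occupies the $i$-th factor $E$ and the factor $X$. Put $V^{(N)}=V_1\cap\dots\cap V_N$. We shall see that if $\Phi/v$ is close to $\nu$, these intersections behave as if $V$ were of the form $A\otimes X$.

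\begin{lemma}\label{extr}
For every small $\eps>0$ there is a balanced pair $(V,X)$ such that $X$ is semistable, $h(X)=0$, $1\leq d<n$, and
\[ \nu\leq s(V)+c\log d\leq\nu+\eps,\qquad s_{\min}\bigl((E\otimes X)/V\bigr)\geq-C,\qquad dv-\dim V^{(2)}\leq C\eps x, \]
where $C$ does not depend on $\eps$.
\end{lemma}

\begin{proof}
Take $\eps<\nu_1-\nu$, and let $x\geq2$ be minimal with $\nu_x<\nu+\eps$. Choose $\eta>0$ with $\nu_x+\eta<\nu+\eps$ and $2\eta nx\leq\eps$. Choose a uniform pair with $\rk X\leq x$ and
\begin{equation}\label{min}
\Phi(V,X)/v<\nu_x+\eta<\nu_{x-1}.
\end{equation}
Then $\rk X=x$. \smallskip

\emph{Step 1: the pair may be assumed balanced, and $d<n$.}
Suppose that $D(X')=0$ for some $0\neq X'\neq X$. The flag $0\subset X'\subset X$ has uniform graded pairs of density $d$, so $S=H=0$, and \eqref{split} contradicts \eqref{min}. All these defects are therefore positive, and in particular $d<n$.

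By the Hilbert--Mumford criterion, this positivity means that the Pl\"ucker vector of $V$ is stable under $\mathrm{SL}(X)$. At each $\sigma$ its orbit therefore contains a vector of minimal length, at which the partial trace of the projector is scalar \cite{KN,Kin}. Take $K$ totally complex and change the metrics of $X$ by the corresponding elements of $\mathrm{SL}(X_\sigma)$. This preserves $h(X)$, does not increase $h(V)$, and makes the pair balanced. \smallskip

\emph{Step 2: $d\geq1$.}
The inclusion of $V$ defines a map $X^\vee\to E\otimes V^\vee$. Since the pair is balanced, this map is $\sqrt d$ times an isometric embedding at each $\sigma$. Let $W$ be the subspace spanned by its image. The pair $(W,V^\vee)$ has density $1/d$.

For $V'\subset V$, let $X'$ be minimal with $V'\subset E\otimes X'$. Then $W\cap(E\otimes V'^\perp)$ has dimension $x-x'\leq(v-v')/d$, so $(W,V^\vee)$ is uniform. By Lemma \ref{elem}(2),
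\[ \Phi(W,V^\vee)/w\leq-s(X)+\tfrac12\log d+s(V)-c\log d=\Phi(V,X)/v+(\tfrac12-2c)\log d. \]
If $d<1$, then $v<x$ and this contradicts \eqref{min}. \smallskip

\emph{Step 3: $X$ is semistable.}
Otherwise, take the refinement of its canonical filtration. Then $S\geq0$ by \eqref{abel2} and $g\geq cH$ by Lemma \ref{gain}, so \eqref{split} again contradicts \eqref{min}. Rescaling $X$ does not affect $\Phi$, so we may assume that $h(X)=0$. Put $s=s(V)$ and $Q=(E\otimes X)/V$. Then $\Phi(V,X)/v=s+c\log d$. \smallskip

\emph{Step 4: the slopes of $V$ and $Q$.}
Define
\begin{align*}
f(t)&=t(\nu_x-c\log t),&\gamma&=c\,\varphi(d/n)&&\text{in case (I)},\\
f(t)&=t\max\bigl(\nu_x-c\log t,\ s_{\min}(E)\bigr),&\gamma&=s-s_{\min}(E)+c&&\text{in case (II)}.
\end{align*}
Every uniform pair $(W,Y)$ with $y\leq x$ and density $t$ satisfies $h(W)\geq t\,h(Y)+yf(t)$. In particular $s_0=f(d)/d$ lies in $[s-\eta,s]$, and $\gamma\geq0$. Moreover
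\[ f(t)\geq s_0t\quad(0\leq t\leq d),\qquad f(t)\geq s_0t-\gamma(t-d)\quad(d\leq t\leq n). \]
The second inequality follows from concavity in case (I), and from $f'\geq s_{\min}(E)-c$ in case (II).

Let $U\subset E\otimes X$ be a subspace, and take a density flag of $(U,X)$. Since $X$ is semistable of height $0$, \eqref{abel1} gives $h(U)\geq\sum y_if(d_i)$. If $U\subset V$, the uniformity of $(V,X)$ gives $d_i\leq d_1\leq d$, so $h(U)\geq s_0u$. If $U\supset V$, it gives $d_i\geq d_q\geq d$, so $h(U)\geq s_0u-\gamma(u-v)$. Comparing with $h(V)=sv$ and using $\eta u\leq\eps/2$, we obtain
\begin{equation}\label{gap}
s_{\max}(V)\leq s+\eps/2,\qquad s_{\min}(Q)\geq s-\gamma-\eps/2.
\end{equation}
As $s$ and $\gamma$ are bounded independently of $\eps$, this proves the bound on $s_{\min}(Q)$. \smallskip

\emph{Step 5: filtering one copy of $V$ by another.}
Put $X'=E\otimes X$. The pair $(V_1,X')$, with $V_1\subset E\otimes E\otimes X$, is balanced of density $d$, and $\Phi(V_1,X')=n\Phi(V,X)\leq(\nu+\eps)nv$. For this pair, the subspace $V\subset X'$ has defect $D(V)=dv-\dim V^{(2)}$.

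Consider the flag of $X'$ formed by the canonical filtration of $V$ followed by the preimage of that of $Q$. All terms of \eqref{abel2} are nonnegative except possibly the one at $V$, so $S\geq-(\gamma+\eps)D(V)$ by \eqref{gap}. Pass to the refinement. It satisfies the same bound, and $D(V)\leq T\leq nv$. Now \eqref{split} gives
\[ g\leq2\eps nv+\gamma T+cH. \]
By Lemma \ref{gain}, $\gamma T+cH$ is at most $(c/c_n)g$ in case (I). In case (II) it is at most $2(\gamma+c)g$, and $\gamma+c\leq\nu+\eps-s_{\min}(E)+2c$ because $d\geq1$. In both cases, for small $\eps$, it is at most $\theta g$ with $\theta<1$ independent of $\eps$. Hence $D(V)\leq2g\leq4\eps nv/(1-\theta)$.
\end{proof}

Take such pairs for a sequence $\eps\to0$ along which $d$ converges to some $a\in[1,n]$. Then $s(V)$ converges to $s_\infty=\nu-c\log a$. Below, the symbols $o$ and $O$ refer to this sequence, with $N$ fixed, and are uniform in $\sigma$.

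\begin{lemma}\label{limit}
For each $N\geq1$, a permutation with $r$ cycles has trace $(a^r+o(1))x$ on $V^{(N)}$, and
\[ h(V^{(N)})\leq\bigl(Ns_\infty a^N+o(1)\bigr)x. \]
\end{lemma}

\begin{proof}
Let $P_i$ and $P^{(N)}$ be the orthogonal projectors onto $V_i$ and $V^{(N)}$, and let $\|\cdot\|$ be the Hilbert--Schmidt norm. In an orthonormal basis of $E_\sigma$, write $P$ as a matrix of operators $p_{ij}$ on $X_\sigma$. On $E\otimes E\otimes X$ we have
\[ \|P_1P_2-P^{(2)}\|^2=\Tr(P_1P_2)-\dim V^{(2)}=dv-\dim V^{(2)}=o(x). \]
So $\|[P_1,P_2]\|^2=o(x)$, that is, $\|[p_{ij},p_{kl}]\|^2=o(x)$ for all indices. Reordering a product of $N$ of the $p_{ij}$ therefore changes its trace by $o(x)$.

Let $\pi\in\mathfrak S_N$ have $r$ cycles. Expand $\Tr(\pi P_1\cdots P_N)$ in terms of the $p_{ij}$ and order the factors along the cycles. Since $P^2=P$, each cycle contributes
\[ \sum p_{i_1i_2}p_{i_2i_3}\cdots p_{i_ki_1}=\sum p_{ii}=d\cdot\mathrm{Id}. \]
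Thus $\Tr(\pi P_1\cdots P_N)=(a^r+o(1))x$, and the first assertion will follow from
\begin{equation}\label{proj}
\|P_1\cdots P_N-P^{(N)}\|^2=o(x).
\end{equation}

We prove \eqref{proj} and the height bound by induction, the case $N=1$ being clear. Put $X'=E^{\otimes N}\otimes X$, $U=V^{(N)}$ and $Y=X'/U$. Add a factor $E$, numbered $0$. The pair $(V_0,X')$ is balanced of density $d$, and
\begin{equation}\label{hv0}
h(V_0)=d\,h(X')+s(V)\dim V_0=O(x).
\end{equation}
The flag $0\subset U\subset X'$ has graded pairs $(V^{(N+1)},U)$ and, say, $(W,Y)$. The lattice $Y$ injects into $\bigoplus_{i=1}^NX'/V_i$ with norm at most $\sqrt N$, and $X'/V_i\simeq E^{\otimes(N-1)}\otimes Q$. Hence $s_{\min}(Y)\geq-O(1)$ by Theorem \ref{known}(1). The same theorem bounds $h(V^{(N+1)})$ and $h(W)$ from below by $-O(x)$. So $g=O(x)$ for this flag.

Let $\Pi$ be the projector onto $E\otimes U$, and let $\tau$ run through the eigenvalues different from $1$ of $P_0\Pi P_0$ on $V_0$. At every $\sigma$,
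\[ \sum\tau=D(U)=\|P_0\Pi-P^{(N+1)}\|^2. \]
The singular values of $V_0/V^{(N+1)}\to W$ are the $\sqrt{1-\tau}$. So there is a $\sigma$ at which $\sum-\log(1-\tau)\leq2g=O(x)$. By induction $\|[P_0,\Pi]\|^2=o(x)$, whence $\sum\tau^2(1-\tau)^2=o(x)$.

Fix a small $\delta>0$. At this $\sigma$, the eigenvalues at most $\delta$ have sum $O(\delta x)$. There are $o(x)$ eigenvalues in $(\delta,1-\delta)$, and $O(x/\log(1/\delta))$ in $[1-\delta,1)$. As $\delta$ is arbitrary, $D(U)=o(x)$. This proves \eqref{proj} for $N+1$.

Now take a density flag of $(W,Y)$. As $(V_0,X')$ is uniform, all its densities satisfy $d_i\geq d$, and $\sum y_i(d_i-d)=D(U)$. Summation by parts gives $\sum(d_i-d)h(Y_i)\geq D(U)s_{\min}(Y)$. Also $\sum w_i\log(d_i/d)\leq nD(U)$. Hence \eqref{low} yields
\[ h(W)\geq d\,h(Y)+s_\infty w-o(x). \]
Subtracting this from \eqref{hv0} and using $g\geq0$, we get
\[ h(V^{(N+1)})\leq d\,h(V^{(N)})+s_\infty\dim V^{(N+1)}+o(x), \]
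which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
By Lemma \ref{limit}, the sign character has multiplicity $\bigl(\binom aN+o(1)\bigr)x$ in $V^{(N)}$. So $\binom aN\geq0$ for all $N$, which forces $a$ to be an integer. Then $\pi\mapsto a^r$ is the character of $(\C^a)^{\otimes N}$, and therefore $\dim V^{(N)}_\lambda=(\omega_\lambda a^N+o(1))x$.

Compare Proposition \ref{weyl}(1) with the height bound of Lemma \ref{limit}, and let $\eps\to0$. This gives $\sum\omega_\lambda b_\lambda\leq Ns_\infty$ for every $N$. Letting $N\to\infty$, Proposition \ref{weyl}(2) gives $t_a\leq s_\infty$. Hence
\[ \nu_1=s_c(E)\leq t_a+c\log a\leq\nu, \]
contrary to the assumption $\nu<\nu_1$.
\end{proof}

\begin{corollary}\label{cor}
For any nonzero lattices $L_1,\dots,L_N$,
\[ \Lambda(L_1\otimes\dots\otimes L_N)\geq\prod_{i=1}^N\min\bigl(\Lambda(L_i),\tfrac98\mu_{\min}(L_i)\bigr). \]
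For a Euclidean lattice $L$, one has $\lim_N\lambda(L^{\otimes N})^{1/N}>\mu_{\min}(L)$ if and only if $\lambda(L)>\mu_{\min}(L)$.
\end{corollary}

\begin{proof}
We have $\Lambda\geq\mu_c\geq\min(\Lambda,2^c\mu_{\min})$. For $c=0.18$, both $2^c$ and $e^{1/2-2c}$ exceed $9/8$. The inequality follows by iterating Theorem \ref{mt}(2), which is trivially true in rank one.

For the second assertion, the limit exists and is at most $\lambda(L)$ by submultiplicativity. It remains to show that $\Lambda(L)=\mu_{\min}(L)=1$ implies $\lambda(L)=1$. Let $A\neq A'$ be lines defined over $K$, making angles $\theta_\sigma$, and let $\iota$ be the index of $A\oplus A'$ in its saturation. Then
\[ 0\leq h(A+A')=h(A)+h(A')+\av_\sigma\log\sin\theta_\sigma-\frac{\log\iota}{[K:\Q]}. \]
Any $\rk L+1$ distinct lines of small enough height would thus be pairwise nearly orthogonal at some $\sigma$, which is impossible. So there is a line $A$ of height $0$. The same formula shows that distinct lines of height $0$ remain distinct modulo every prime. Hence every inertia group fixes $A$. By Minkowski's discriminant theorem, $A$ is defined over $\Q$.
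\end{proof}

\section{Failure of multiplicativity for larger weights}\label{counter}

\begin{theorem}\label{ce}
There is a constant $\kappa$ such that, for $n\geq2$ and $c>\min\bigl(1/4,\kappa(\log n)^{-1/7}\bigr)$, some lattices $B,C$ of rank at most $n$ satisfy $\mu_c(B\otimes C)<\mu_c(B)\mu_c(C)$.
\end{theorem}

We first describe the construction in large rank. Let $p$ be a large prime, and put
\[ r=\lceil(\log p)^3\rceil,\quad m=r^2,\quad k_0=m(p-1),\quad k=3pm,\quad b=3k-k_0+2,\quad n_0=p^{(r-1)^2}. \]
All implied constants are absolute. Let $\alpha_i,\beta_i$ $(1\leq i\leq m)$ be roots of unity, to be chosen later, and let $K$ contain them and $\varpi=p^{1/p}$. Give $P=\OK[u_0,u_1,t_0,t_1]$ its bigrading by the degrees in $u$ and in $t$. Adjoin to $P\otimes K$ variables $y_i$ of bidegree $(1,1)$, subject to
\[ y_i^p=\phi_i\psi_i,\qquad\phi_i=u_1^p+\alpha_i^pu_0^p,\qquad\psi_i=t_1^p+\beta_i^pt_0^p. \]
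Put $g_i=(u_1+\alpha_iu_0)(t_1+\beta_it_0)$ and $z_i=(y_i-g_i)/\varpi$. Since $\phi_i\psi_i\equiv g_i^p\pmod p$, dividing the relation $(\varpi z_i+g_i)^p=\phi_i\psi_i$ by $p$ gives a monic equation of degree $p$ for $z_i$ over $P$. So $R=P[z_1,\dots,z_m]$ is free over $P$, with basis $z^j$, $j\in\{0,\dots,p-1\}^m$.

Let $P^u$ be the $P$-module spanned by the Laurent monomials with negative exponents in $u_0,u_1$ and nonnegative exponents in $t_0,t_1$, a product being zero when it leaves this range. Define $P^t$ symmetrically, and $P^{ut}$ with all four exponents negative. Let $R^u,R^t,R^{ut}$ be their tensor products with $R$ over $P$. There is a natural product $R^u\times R^t\to R^{ut}$.

By a \emph{component} we mean a bihomogeneous part of $R$, $R^u$ or $R^t$ whose degrees are at most $5k$ in absolute value. Its rank is $O(k^2p^m)$. Over $K$ it has a basis of \emph{standard vectors}, the products of a monomial and some $y^j$. We make it a lattice by declaring the standard vectors orthogonal of length $e^\ell$ at every $\sigma$, where
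\[ \ell=\frac{k_0\log p}{2p}=\frac m2\log p-O(m). \]
The lattices of the theorem will be
\[ B=(R^u_{(-b,2k)})^\vee,\qquad C=(R^t_{(2k,-b)})^\vee. \]

\begin{lemma}\label{est}
\begin{enumerate}
\item A subspace of dimension at least $n_0$ of a component, or of its dual, satisfies $s\geq-O(m)$.
\item A multiplication map $Y\otimes Y'\to Y''$ between components has operator norm at most $e^{O(m)}$, and so has the associated map $Y\to Y'^\vee\otimes Y''$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element $z^j$ is $\varpi^{-|j|}y^j$ plus terms of lower degree in $y$. So a component has a complete flag whose quotients have heights $\xi_j=(k_0/2-|j|)(\log p)/p$, each $j$ occurring $O(k^2)$ times. For the dual, the signs are reversed. By Lemma \ref{elem}(3), the slope $s$ of our subspace is at least the mean of $n_0$ or more of these numbers.

For uniformly random $j$, the number $\xi_j$ is a sum of $m$ independent centred variables, each with range of length at most $\log p$. The inequalities of Jensen and Hoeffding give, for $\theta>0$,
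\[ e^{-\theta s}\leq O(k^2p^m/n_0)\exp\bigl(\theta^2m(\log p)^2/8\bigr). \]
As $\log(k^2p^m/n_0)=O(r\log p)$, the choice $\theta=(\log p)^{-2}$ gives $s\geq-O(m)$.

(2) Multiplication by a standard vector is a sum of at most $5^m$ maps, each sending standard vectors to zero or, injectively, to unimodular multiples of standard vectors. Indeed, for each $i$, either $y_i^p$ does not appear or one picks one of the four terms of $\phi_i\psi_i$. Both operator norms are therefore at most $5^me^{-\ell}\sqrt{\rk Y'}\leq e^{O(m)}$.
\end{proof}

For $\zeta\in B\otimes\Qb$, let $\tilde\zeta$ be the bilinear form $(f,f')\mapsto\zeta(ff')$ on $R_{(k,k)}\times R^u_{(-b-k,k)}$. Define $\tilde\zeta$ symmetrically for $\zeta\in C\otimes\Qb$.

\begin{lemma}\label{rank}
The roots of unity $\alpha_i,\beta_i$ can be chosen so that $\tilde\zeta$ has rank at least $n_0$ for every nonzero $\zeta$ in $B\otimes\Qb$ or $C\otimes\Qb$.
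\end{lemma}

\begin{proof}
We work over $\Qb$ in the standard bases, and allow any $(\alpha,\beta)\in\Qb^{2m}$. The structure constants are polynomials in $(\alpha,\beta)$, and $\zeta$ runs through a projective space. So the conditions on $B$ and on $C$ are Zariski open. Tuples of roots of unity are Zariski dense, so by symmetry it suffices to find one value of $(\alpha,\beta)$ which works for $B$.

Split the indices into $r$ blocks of size $r$. Take the $\alpha_i^p$ nonzero and distinct. Take $\beta_i=\beta_I$ constant on each block $I$, with the $\beta_I^p$ distinct, and write $\psi_I$ for the common value of the $\psi_i$, $i\in I$. Let $F=\Qb(u_0,u_1)$ and let $\mathcal A=F[t_0,t_1,y]/(y_i^p-\phi_i\psi_i)$, graded by the second degree.

Let $\zeta\neq0$, and extend it by zero to the other degrees. There is a unique $\Qb[u_0,u_1]$-linear map $\zeta^\sharp:R_{(*,2k)}\otimes\Qb\to\Qb[u_0,u_1]$ such that $\zeta(f\eta)$ is the coefficient of $(u_0u_1)^{-1}$ in $\zeta^\sharp(f)\eta$, for every monomial $\eta$ in $u_0,u_1$ with negative exponents. It extends to a nonzero $F$-linear form on $\mathcal A_{2k}$. The left kernel of $\tilde\zeta$ lies in the radical of the form $q(f,f')=\zeta^\sharp(ff')$ on $\mathcal A_k$, and $R_{(k,k)}$ spans $\mathcal A_k$ over $F$. It is thus enough to show that $q$ has rank at least $n_0$ over $F$.

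The algebra $\mathcal A$ is free over $F[t_0,t_1]$, so it embeds in $\mathcal A[1/\prod\psi_I]$, where the $y_i$ are invertible. Choose an index $i(I)$ in each block, and fix a block $J$. The ratios $y_i/y_{i(I)}$, for $i\in I\neq J$, have $p$-th powers $\phi_i/\phi_{i(I)}\in F$. The $\phi_i$ are squarefree and pairwise coprime, so by Kummer theory these ratios generate a field $F_J$ of degree $n_0$ over $F$.

Put $\chi_J=\prod_{I\neq J}\psi_I^r$, of degree $\delta=pr(r-1)$. As $\psi_I^r\in F^\times y_{i(I)}^{pr}$, we have $\chi_JF_J\subset\mathcal A$. The span $Z_J$ of $\chi_JF_J\mathcal A_{k-\delta}$ is therefore an $F_J$-vector space contained in $\mathcal A_k$. Multiplication by $F_J$ is self-adjoint for $q$, so the radical of $q|_{Z_J}$ is an $F_J$-subspace. Hence $q|_{Z_J}$ is zero or has rank at least $n_0$.

The binary forms $\chi_J^2$ have no common zero, so they generate all forms of degree at least $4\delta$. The $F[t_0,t_1]$-module $\mathcal A$ is generated in degrees at most $k_0\leq2k-4\delta$, and the $F$-algebra $\mathcal A$ is generated in degree one. Thus $\mathcal A_{2k}=\sum_J\chi_J^2\mathcal A_{k-\delta}\mathcal A_{k-\delta}$, and $q|_{Z_J}\neq0$ for some $J$.
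\end{proof}

\begin{proof}[Proof of Theorem \ref{ce}]
Suppose first that $c>1/4$. By \cite[\S4.2]{GR} there is, after rescaling, a lattice $L$ of rank $2$ with $\mu(L)=1$ and $\Lambda(L)>2^{1/4}$. Then $\mu_c(L)=\min(\Lambda(L),2^c)>2^{1/4}$. The line of antisymmetric tensors shows that $\mu_c(L\otimes L)\leq\sqrt2<\mu_c(L)^2$.

Now let $c\leq1/4$, and take $B$ and $C$ as in Lemma \ref{rank}. A tensor of rank $\rho$ lies in a product $Y\otimes Z$ of subspaces of dimension $\rho$. Its line has height at least $\frac12\log\rho+s(Y)+s(Z)$, as one sees by taking its determinant and applying the arithmetic-geometric mean inequality to its singular values (Kitaoka's argument \cite[Chapter 7]{Kit}). Apply this to $\tilde\zeta$. The map $\zeta\mapsto\tilde\zeta$ is the transpose of a multiplication map, so Lemma \ref{est} gives
\[ \log\Lambda(B)\geq\tfrac12\log n_0-O(m)=\tfrac m2\log p-O(m). \]
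By Theorem \ref{known}(3), every nonzero subspace $N$ of $B$ satisfies
\[ s(N)+c\log\rk N\geq\log\Lambda(B)-(\tfrac12-c)\log\rk B\geq cm\log p-O(m). \]
The same holds for $C$. Hence
\begin{equation}\label{lower}
s_c(B)+s_c(C)\geq2cm\log p-O(m).
\end{equation}

The module $R^{ut}_{(k_0-2,k_0-2)}$ is free of rank one, with generator $(z_1\cdots z_m)^{p-1}/(u_0u_1t_0t_1)$. The product of $R^u_{(k-b,3k)}$ and $R^t_{(2k,-b)}$ takes values in it and matches their standard vectors bijectively: matched vectors give $\varpi^{k_0}$ times the generator, and all other products vanish. As $|\varpi^{k_0}|=e^{2\ell}$, we get an integral isometric map $R^u_{(k-b,3k)}\to C$.

Multiplication therefore defines a map $R_{(k,k)}\to B\otimes C$, of norm at most $e^{O(m)}$ by Lemma \ref{est}(2). It is injective: since $b\geq2k+2$, there is a monomial $u_0^{-i_0}u_1^{-i_1}t_0^{2k}\in R^u_{(-b,2k)}$ with $i_0,i_1>k$, and it kills no nonzero element of $R_{(k,k)}$. Moreover $s(R_{(k,k)})\leq O(m)$, by Lemma \ref{est}(1) applied to the dual. So
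\[ s_c(B\otimes C)\leq cm\log p+O(m). \]
By \eqref{lower}, multiplicativity fails as soon as $c\log p$ exceeds an absolute constant.

The ranks of $B$ and $C$ are at most $\exp(O((\log p)^7))$. For large $n$, Bertrand's postulate provides a prime $p$ with $\log p\gg(\log n)^{1/7}$ for which these ranks are at most $n$. The remaining values of $n$ are covered by the case $c>1/4$, after increasing $\kappa$.
\end{proof}

\end{document}
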